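# A Short Proof of the Fuchs–Lang Theorem on Massey Products

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fuchs and Lang [FL] attach to a graded cocommutative coassociative coalgebra $F$ a Massey product in the cohomology of any differential graded Lie algebra (DGLA) $L$. Their central result, Proposition 3.1, says that the cochain defining this product is closed. Their Theorem 4.2 describes, in terms of these products, which infinitesimal deformations of a Lie algebra can be realized over a given base. Both results are proved below in full generality and under the same numbers.

The original proof of Proposition 3.1 uses two lemmas and treats two triple brackets separately. The shortest other proof known to me makes $\operatorname{Hom}(F,L)$ a DGLA under convolution (see, for example, [MW, Proposition 2.6]), extends the defining system to all of $F$, and applies the Bianchi identity to its curvature. This is the usual method of obstruction theory [GM], [M]; its version for matric Massey products is in [BT]. Its first step, the graded Jacobi identity for three arbitrary maps, already contains the essential difficulty.

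The proof given here needs no Lie structure on $\operatorname{Hom}(F,L)$, no extension, no curvature and no lemmas. It rests on one observation: *a defining system commutes with its tensor square for two reasons, coassociativity and cocommutativity, and comparing the two shows that its tensor cube is cyclically invariant.*

The gain is in economy, not in a new principle. Averaging over cyclic permutations is the idea of [FL], and computing with convolution powers of an odd cochain is familiar from Quillen [Q1], [Q2]. The proof is simpler when everything is derived from the axioms; a reader who takes the convolution DGLA for granted will find the Bianchi argument about as short. For Theorem 4.2, I use the standard argument going back to [NR]. It is shorter than the computations in [FL] and [PW], but I claim no improvement on it.

Section 2 fixes the signs and recalls an example. Section 3 contains the proof of Proposition 3.1, followed by a converse. Deformations are treated in Section 4, and commutative differential algebras in Section 5.

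## 2. Conventions and an example

**2.1.** Vector spaces are taken over a field $\mathbb K$ of characteristic zero and are graded by $\mathbb Z$ or $\mathbb Z_2$. In exponents, a homogeneous element or map stands for its degree. Put
$$(p\otimes q)(x\otimes y)=(-1)^{qx}p(x)\otimes q(y),\qquad S(x\otimes y)=(-1)^{xy}y\otimes x .$$
The map $S\colon V\otimes W\to W\otimes V$ is defined for any two graded spaces, and it obeys the Koszul rule
$$S\circ(p\otimes q)=(-1)^{pq}(q\otimes p)\circ S.\tag{1}$$
Indeed, both sides send $x\otimes y$ to $(-1)^{pq+py+xy}q(y)\otimes p(x)$. When $W=V\otimes V$, the map $S$ is the cyclic permutation
$$C(x\otimes y\otimes z)=(-1)^{x(y+z)}y\otimes z\otimes x.$$

A DGLA is a graded space $L$ with a bracket $\mu$ of degree $0$ and a differential $\delta$ of degree $1$ such that
$$\mu\circ S=-\mu,\qquad \delta\circ\mu=\mu\circ(\delta\otimes1+1\otimes\delta),\qquad \mu\circ(\mu\otimes1)\circ(1+C+C^2)=0 .$$
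Its cohomology is denoted by $H$, and $\pi\colon\operatorname{Ker}\delta\to H$ is the projection.

**2.2.** The classical one-parameter case shows what to expect. Let $\alpha_1,\dots,\alpha_{n-1}\in L^1$ satisfy $\delta\alpha_k=\sum_{i+j=k}[\alpha_i,\alpha_j]$. Then
$$\delta\sum_{i+j=n}[\alpha_i,\alpha_j]=2\sum_{i+j+k=n}[[\alpha_i,\alpha_j],\alpha_k]=0,$$
because the tensor $\sum_{i+j+k=n}\alpha_i\otimes\alpha_j\otimes\alpha_k$ is fixed by $C$. In the notation introduced next, the general case is no longer than this one.

## 3. The general case

**3.1. Statement.** Let $F$ be a graded space with a comultiplication $\Delta$ of degree $0$ such that
$$S\circ\Delta=\Delta,\qquad(\Delta\otimes1)\circ\Delta=(1\otimes\Delta)\circ\Delta .$$
Let $F_0\subset F_1\subset F$ be graded subspaces with $\Delta(F_0)=0$ and $\Delta(F)\subset F_1\otimes F_1$. For homogeneous maps $p\colon F_1\to V$ and $q\colon F_1\to W$, write
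$$p\cdot q=(p\otimes q)\circ\Delta\colon F\to V\otimes W .$$
A map defined on $F$ is restricted to $F_1$ whenever it serves as a factor.

For a map $\alpha\colon F_1\to L$ of degree $1$, put $\alpha^2=\alpha\cdot\alpha\colon F\to L\otimes L$. Call $\alpha$ a *defining system* if
$$\delta\circ\alpha=\mu\circ\alpha^2\quad\text{on }F_1.\tag{2}$$

**Proposition 3.1.** *If $\alpha$ is a defining system, then $\delta\circ\mu\circ\alpha^2=0$ on all of $F$.*

The proof is in 3.2. By (2), $\alpha(F_0)$ consists of cocycles, so $\alpha$ determines a map $a=\pi\circ\alpha|_{F_0}$. By the proposition, it also determines $\pi\circ\mu\circ\alpha^2\colon F\to H$. The latter map vanishes on $F_1$ by (2), and so induces a map $b\colon F/F_1\to H$. The maps $b$ obtained in this way from a given $a$ form the *Massey $F$-product* of $a$.

When $F_1=F$, a map $a\colon F_0\to H$ is said to satisfy the *condition of triviality of Massey $F$-products* if it comes from some defining system.

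**3.2. Proof of Proposition 3.1.** By (1) and cocommutativity,
$$S\circ(\alpha\cdot q)=q\cdot\alpha\quad\text{for every map }q\text{ of even degree}.\tag{3}$$
Coassociativity gives $\alpha\cdot\alpha^2=\alpha^2\cdot\alpha$; denote this map by $\alpha^3$. Then (3) with $q=\alpha^2$ reads
$$C\circ\alpha^3=\alpha^3 .$$
Apply in turn the Leibniz rule, formula (3) with $q=\delta\alpha$ together with $\mu\circ S=-\mu$, equation (2), the invariance of $\alpha^3$, and the Jacobi identity:
$$
\begin{aligned}
\delta\circ\mu\circ\alpha^2
&=\mu\circ\big((\delta\alpha)\cdot\alpha-\alpha\cdot(\delta\alpha)\big)\\
&=2\,\mu\circ\big((\delta\alpha)\cdot\alpha\big)\\
&=2\,\mu\circ(\mu\otimes1)\circ\alpha^3\\
&=\tfrac23\,\mu\circ(\mu\otimes1)\circ(1+C+C^2)\circ\alpha^3=0 .\qquad\blacksquare
\end{aligned}
$$

*Remark.* Equation (2) was used only inside a factor, hence only on $F_1$. This is why $\alpha$ never has to be extended to $F$.

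**3.3. Necessity of coassociativity.** The introduction of [FL] describes Proposition 3.1 as showing that associativity is necessary. The following converse, which is not used elsewhere, makes this precise. Its proof is the cobar construction of Adams [A].

**Proposition 3.2.** *In the setting of 3.1, assume coassociativity only on $F_1$. If the conclusion of Proposition 3.1 holds for every $L$ and every defining system, then $\Delta$ is coassociative on $F$.*

*Proof.* Let $T$ be the tensor algebra on a copy of $F_1$ with degrees raised by $1$, and let $\alpha$ be the identification of $F_1$ with the space of generators. Regard products of $\alpha$ with itself as maps to $T$. Define a derivation $\delta$ of $T$, of degree $1$, by $\delta\alpha=2\alpha^2$ on $F_1$. Then, on $F$,
$$\delta\circ\alpha^2=2(\alpha^2\cdot\alpha-\alpha\cdot\alpha^2)=2(\alpha\otimes\alpha\otimes\alpha)\circ(\Delta\otimes1-1\otimes\Delta)\circ\Delta.\tag{4}$$
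This vanishes on $F_1$, so the derivation $\delta^2$ kills the generators and is zero. Thus $T$, with the graded commutator $\mu$, is a DGLA.

By (1), $S\circ\alpha^2=-\alpha^2$. Hence $\mu\circ\alpha^2=2\alpha^2$, and $\alpha$ is a defining system. By hypothesis, (4) then vanishes on $F$. Since $\alpha\otimes\alpha\otimes\alpha$ is injective, $\Delta$ is coassociative. $\blacksquare$

## 4. Deformations of Lie algebras

**4.1. Finite-dimensional bases.** Let $\mathfrak g$ be a Lie algebra of any dimension, with bracket $\lambda$. Let $L^i=C^{i+1}(\mathfrak g;\mathfrak g)$ be its cochain DGLA [NR]. With the signs of [FL], the operations on $\gamma,\gamma'\in L^1$ are
$$[\gamma,\gamma'](g,h,k)=\sum_{\rm cyclic}\big(\gamma(\gamma'(g,h),k)+\gamma'(\gamma(g,h),k)\big),\qquad\delta\gamma=[\lambda,\gamma].\tag{5}$$

Let $B$ be a finite-dimensional commutative associative algebra with unit, and let $\varepsilon\colon B\to\mathbb K$ be an augmentation with kernel $\mathfrak m$. A *deformation of $\mathfrak g$ with base $B$* is a Lie $B$-algebra structure on $\mathfrak g\otimes B$ for which $1\otimes\varepsilon$ is a homomorphism onto $\mathfrak g$. Put $F=F_1=\mathfrak m^*$ and $F_0=(\mathfrak m/\mathfrak m^2)^*$, in degree $0$, with $\Delta$ dual to the multiplication of $\mathfrak m$.

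A skew-symmetric $B$-bilinear operation $\tau$ on $\mathfrak g\otimes B$ is determined by its restriction to $\mathfrak g\times\mathfrak g$, which is an arbitrary element of $L^1\otimes B$. Therefore the operations that reduce to $\lambda$ modulo $\mathfrak m$ are exactly
$$\tau=\lambda\otimes1-2\alpha,\qquad\alpha\in L^1\otimes\mathfrak m=\operatorname{Hom}(F,L^1).\tag{6}$$

**Proposition 4.1.** *The operation (6) is a deformation if and only if $\alpha$ is a defining system.*

This is proved in 4.3. The *differential* of a deformation $\tau$ sends $\varphi\in F_0$ to the cohomology class of $(1\otimes\varphi)(\tau-\lambda\otimes1)$. By (6), it equals $-2\,\pi\circ\alpha|_{F_0}$. Hence Proposition 4.1 gives the following at once.

**Theorem 4.2.** *A linear map $a\colon F_0\to H^2(\mathfrak g;\mathfrak g)$ is the differential of a deformation with base $B$ if and only if $-\frac12a$ satisfies the condition of triviality of Massey $F$-products.*

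**4.2. Formal bases.** Now let $B$ be local, with maximal ideal $\mathfrak m$, residue field $\mathbb K$, and $\dim\mathfrak m^{k-1}/\mathfrak m^k<\infty$ for all $k$. Formal deformations are defined as above, with
$$M=\varprojlim\,\mathfrak g\otimes(B/\mathfrak m^k),\qquad F=\bigcup_k(\mathfrak m/\mathfrak m^k)^*$$
in place of $\mathfrak g\otimes B$ and $\mathfrak m^*$. Theorem 4.2 remains true.

To see this, note first that the kernel $M_k$ of $M\to\mathfrak g\otimes(B/\mathfrak m^k)$ equals $\mathfrak m^kM$. Indeed, choose $u_1,\dots,u_r\in\mathfrak m^k$ spanning $\mathfrak m^k/\mathfrak m^{k+1}$. For $n\ge k$ we have $\mathfrak m^n=\sum_iu_i\mathfrak m^{n-k}+\mathfrak m^{n+1}$. Successive approximation therefore writes any element of $M_k$ as $\sum_iu_i\sum_{n\ge k}y_{i,n}$ with $y_{i,n}\in\mathfrak g\otimes\mathfrak m^{n-k}$, and the inner sums converge in $M$.

It follows that every $B$-bilinear operation on $M$ descends to each $M/M_k$. A formal deformation is thus the same as a compatible family of deformations with bases $B/\mathfrak m^k$. By Proposition 4.1, this is a compatible family of defining systems on the subcoalgebras $(\mathfrak m/\mathfrak m^k)^*$, that is, a defining system on $F$. The differential is again $-2\,\pi\circ\alpha|_{F_0}$, and the assertion follows.

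**4.3. Proof of Proposition 4.1.** By $B$-trilinearity, it suffices to test the Jacobi identity on $g,h,k\in\mathfrak g$. If $\tau=\sum_i\gamma_i\otimes s_i$, then (5) and the commutativity of $B$ give
$$\sum_{\rm cyclic}\tau(\tau(g,h),k)=\tfrac12\sum_{i,j}[\gamma_i,\gamma_j](g,h,k)\otimes s_is_j .$$
Substitute $\tau=\lambda\otimes1-2\sum_i\alpha_i\otimes m_i$, where $m_i\in\mathfrak m$. Since $[\lambda,\lambda]=0$, the right side becomes the value at $(g,h,k)$ of
$$-2\sum_i\delta\alpha_i\otimes m_i+2\sum_{i,j}[\alpha_i,\alpha_j]\otimes m_im_j .$$
Under the identification $L^2\otimes\mathfrak m=\operatorname{Hom}(F,L^2)$, this element is $-2(\delta\circ\alpha-\mu\circ\alpha^2)$. $\blacksquare$

## 5. Commutative differential algebras

**5.1. Statement.** In [FL, 5.3] the two structures exchange roles. Let $A$ be a differential graded commutative associative algebra with product $\mu$. Let $Q$ be a graded Lie coalgebra, so that
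$$S\circ\Delta=-\Delta,\qquad(1+C+C^2)\circ(\Delta\otimes1)\circ\Delta=0.$$
Let $Q_1$ be a graded subspace with $\Delta(Q)\subset Q_1\otimes Q_1$.

**Proposition 5.1.** *If a map $\alpha\colon Q_1\to A$ of degree $1$ satisfies (2) on $Q_1$, then $\delta\circ\mu\circ\alpha^2=0$ on $Q$.*

**5.2. Proof of Proposition 5.1.** Formula (3) acquires a minus sign, while now $\mu\circ S=\mu$. So the first three lines of the computation in 3.2 hold with $\alpha^2\cdot\alpha$ in place of $\alpha^3$:
$$\delta\circ\mu\circ\alpha^2=2\,P\circ(\Delta\otimes1)\circ\Delta,\qquad P=\mu\circ(\mu\otimes1)\circ(\alpha\otimes\alpha\otimes\alpha).$$
The triple product $\mu\circ(\mu\otimes1)$ of $A$ is invariant under $C$. Moreover, $C$ commutes with $\alpha\otimes\alpha\otimes\alpha$, by (1) with $p=\alpha$ and $q=\alpha\otimes\alpha$. Hence $P=\frac13P\circ(1+C+C^2)$, and the co-Jacobi identity finishes the proof. $\blacksquare$
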